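\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace,framed}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\CONGEST}{\ensuremath{\mathsf{CONGEST}}\xspace}
\newcommand{\LOCAL}{\ensuremath{\mathsf{LOCAL}}\xspace}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vc}{vc}
\DeclareMathOperator{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}

\title{Distributed CONGEST Approximation of\\ Vertex Covers Below Factor Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give the first polylogarithmic-time \CONGEST algorithm for minimum vertex cover whose approximation ratio is below $2$ on all graphs. The algorithm is randomized, it allows node weights, and its ratio is $2-\Omega\big((\log\log n/\log n)^{2/3}\big)$. It is based on a semidefinite relaxation with triangle inequalities. To find violated inequalities, it examines $\exp(\Omega(\log^{2/3}n))$ random projections simultaneously. This fits into polylogarithmic bandwidth because each edge is relevant for only $O(\log n)$ of the projections.

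For graphs of arboricity $a$, we obtain the ratio $2-(2-o(1))\frac{\ln\ln a}{\ln a}$ in polylogarithmic time. The gap to $2$ is exponentially larger than in the $(2-1/a+\eps)$-approximation of [Faour, Fuchs, Kuhn; OPODIS '21]. The same method gives the Goemans--Williamson ratio for maximum cut.

Finally, we show that the arboricity bound is optimal, including its constant $2$, even among algorithms with $n^{o(1)}$ rounds and unlimited local computation. This last result assumes the unique games conjecture and that 3SAT has no circuits of size $2^{n^{o(1)}}$.
\end{abstract}

\section{Introduction and Related Work}

For the minimum weighted vertex cover (MWVC) problem, the distributed complexity of reaching ratio $2$ is well understood. In the \CONGEST model~\cite{peleg}, where messages have $O(\log n)$ bits, a $2$-approximation takes $O(\log n)$ rounds~\cite{beks}. For constant $\eps$ and maximum degree $\Delta$, a $(2+\eps)$-approximation takes $O(\log\Delta/\log\log\Delta)$ rounds~\cite{bcs}, which is tight~\cite{kmw}. These algorithms compare their output to the standard linear programming relaxation, whose integrality gap is $2-2/n$. Noticeably better ratios therefore require other methods.

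\paragraph{Sequential Ratios Below Two.}
Bar-Yehuda and Even~\cite{bye} and Monien and Speckenmeyer~\cite{ms} achieved ratio $2-\Omega(\log\log n/\log n)$ in polynomial time. Using semidefinite programming (SDP), Halperin~\cite{halperin} obtained $2-(2-o(1))\ln\ln\Delta/\ln\Delta$. Karakostas~\cite{karakostas} reached $2-\Omega(1/\sqrt{\log n})$ by adding triangle inequalities and applying the structure theorem of Arora, Rao, and Vazirani~\cite{arv}. Under the unique games conjecture, no constant ratio below $2$ is possible~\cite{kr} and Halperin's bound is tight~\cite{aks}. A proof of that conjecture appears in a recent preprint~\cite{ugc}.

\paragraph{Distributed Ratios Below Two.}
In the \LOCAL model, where messages are unbounded, a $(1+\eps)$-approximation takes $\poly(\log n/\eps)$ rounds~\cite{gkm,rg}. In the \CONGEST model, exact solutions need $\tilde\Omega(n^2)$ rounds~\cite{ackp}, and the known algorithms that beat ratio $2$ on general graphs take polynomially many rounds in the worst case. If the optimum has size $k$, ratio $2-1/\sqrt k$ is possible in $O(k\log k)$ rounds~\cite{bks}. Very recently, Censor-Hillel~\cite{ch} obtained ratio $1+\eps$ for unweighted graphs in $O(n\log n/\eps)$ rounds.

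Polylogarithmic time has been achieved for restricted graph classes. Faour, Fuchs, and Kuhn~\cite{ffk} give deterministic $\poly(\log n/\eps)$-round algorithms with ratio $1+\eps$ on bipartite graphs and with ratio $2-1/a+\eps$ on graphs of arboricity $a$. In polylogarithmic time, the latter beats $2$ only if $a\le\poly\log n$. They ask how far below $2$ one can get in the \CONGEST model, and this is the question that we address.

\subsection{Our Contributions}

Our main result makes no assumption on the graph.

\begin{theorem}\label{thm:general}
There is a randomized $\poly\log n$-round \CONGEST algorithm that, with high probability, approximates MWVC in any $n$-node graph within a factor
\[
2-\Omega\left(\Big(\frac{\log\log n}{\log n}\Big)^{2/3}\right).
\]
\end{theorem}

As a function of $n$, the gap to $2$ is polynomially larger than in the sequential algorithms of~\cite{bye,ms,halperin}. It falls short of Karakostas's gap $\Omega(1/\sqrt{\log n})$, and we leave open whether that gap can be reached in polylogarithmic time. As a function of the arboricity, we determine the best possible ratio.

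\begin{theorem}\label{thm:arboricity}
There is a randomized $\poly\log n$-round \CONGEST algorithm that, given an upper bound $a\le n$ on the arboricity, with high probability approximates MWVC within a factor
\[
2-(2-o(1))\cdot\frac{\ln\ln a}{\ln a},
\]
where the $o(1)$ term tends to $0$ as $a\to\infty$.
\end{theorem}

Local computation is free in the \CONGEST model, so sequential hardness does not apply automatically. On bounded-degree graphs, however, an elementary simulation transfers the hardness result of~\cite{aks}. Since the arboricity is at most $\Delta$, the resulting bound matches Theorem~\ref{thm:arboricity}.

\begin{theorem}\label{thm:lower}
Assume the unique games conjecture and that 3SAT has no circuits of size $2^{n^{o(1)}}$. For every $\zeta>0$ and every sufficiently large constant $\Delta$, no $n^{o(1)}$-round \CONGEST algorithm approximates minimum vertex cover on graphs of maximum degree $\Delta$ within a factor $2-(2+\zeta)\frac{\ln\ln\Delta}{\ln\Delta}$ with probability at least $2/3$.
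\end{theorem}

Both algorithms use a general distributed SDP routine, which also applies to maximum cut. For that problem, ratio $1/2$ is trivial, ratio $1-\eps$ is possible in $\tilde O(n)$ rounds on unweighted graphs~\cite{bachrach}, and the difficulty of distributing the SDP approach was pointed out in~\cite{cls}. Let $\alpha_{\mathrm{GW}}>0.878$ be the constant of Goemans and Williamson~\cite{gw}.

\begin{theorem}\label{thm:maxcut}
For every $\eps\in(0,1)$, there is a randomized $\poly(\log n/\eps)$-round \CONGEST algorithm that with high probability computes an $(\alpha_{\mathrm{GW}}-\eps)$-approximate maximum weighted cut.
\end{theorem}

All our algorithms use only polynomial local computation. We make no attempt to optimize constants or exponents.

We build on several sequential techniques. The SDP routine implements the matrix multiplicative weights method of Arora and Kale~\cite{ak}, and the rounding is that of~\cite{kms,halperin}. Finding violated triangle inequalities by chaining matchings goes back to~\cite{arv} and to Sherman~\cite{sherman}. Kolmogorov~\cite{kolmogorov} and Lau, Tung, and Wang~\cite{ltw} feed the violating paths directly to the solver, and Kolmogorov runs independent trials on separate processors. The main new idea behind Theorem~\ref{thm:general} is that superpolylogarithmically many trials can share \emph{one} network. This needs a chaining lemma in which every edge of a chain is stretched in the same direction (Lemma~\ref{lem:chain}), and a packing argument that works with a short shared random seed (Lemma~\ref{lem:many}).

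\paragraph{Organization of the paper:}
Section~\ref{sec:model} fixes the model and notation. Section~\ref{sec:overview} develops the common framework and explains the main idea. Section~\ref{sec:arb} proves Theorems~\ref{thm:arboricity} and~\ref{thm:maxcut}, Section~\ref{sec:general} proves Theorem~\ref{thm:general}, and Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}. Appendix~\ref{sec:tools} collects standard tools in the form in which we use them.

\section{Model and Preliminaries}\label{sec:model}

\subsection{Mathematical Notation}

Input weights are positive integers bounded by $\poly(n)$. We write $w_i$ for the weight of node $i$ and $w(S)$ for the weight of a set $S$. For a symmetric matrix $Q$ and a family of vectors $u=(u_i)$, let
\[
Q(u):=\sum_{i,j}Q_{ij}\ip{u_i}{u_j}.
\]
Scalars count as one-dimensional vectors, so we can specify $Q$ by its quadratic form $Q(z)$. A \emph{Gaussian} is a vector $g$ with independent standard normal entries. It satisfies $\Pr[\ip gv\ge\theta]\le\exp(-\theta^2/(2\|v\|^2))$ for $\theta>0$.

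\subsection{Problem Definitions}

MWVC asks for a lightest node set that meets every edge. Maximum cut asks for a bipartition of the nodes that maximizes the weight of the crossing edges. We write $\OPT$ for the optimal value.

We also need an auxiliary packing problem. Let $X$ be a node set with capacities $\nu(x)>0$, and let $E_1,\dots,E_M$ be sets of arcs on $X$. A \emph{$K$-walk} consists of an index $r$ and a directed walk with $K$ arcs, all in $E_r$. Given weights $f_P\ge0$ on the $K$-walks, the \emph{load} of $x$ is the total weight of the walks through $x$, counted with multiplicity. We call $f$ a \emph{packing} if every $x$ has load at most $\nu(x)$, and we write $|f|=\sum_Pf_P$. A \emph{hitting set} is a node set that meets every $K$-walk.

\begin{lemma}\label{lem:duality}
Let $h$ be the minimum of $\nu(Z)$ over all hitting sets $Z$. A maximum packing $f$ satisfies $h/(K+1)\le|f|\le h$.
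\end{lemma}
\begin{proof}
Every walk contributes its weight to the load of a hitting set, so $|f|\le h$. By maximality, the nodes whose load equals their capacity form a hitting set. Their capacity is at most the sum of all loads, which is $(K+1)|f|$.
\end{proof}

\subsection{Low-Diameter Clustering}

We use the following version of the clustering of Rozho\v{n} and Ghaffari~\cite{rg}.

\begin{theorem}[{\cite[Theorem A.2]{ffk}}]\label{thm:cluster}
Given polynomially bounded node or edge weights and $\eps\in(0,1)$, one can deterministically compute in $\poly(\log n/\eps)$ rounds disjoint, pairwise non-adjacent clusters whose induced subgraphs contain all but an $\eps$-fraction of the weight. Each cluster lies in a tree of diameter $O(\log^3n/\eps)$, and each edge belongs to $O(\log n)$ of these trees.
\end{theorem}

A \emph{cluster instance} is the subgraph induced by a cluster, together with its tree. In a cluster instance, we can broadcast a value or compute a sum in $\poly(\log n/\eps)$ rounds. All cluster instances can be processed concurrently with a slowdown of $O(\log n)$.

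\subsection{Communication Model}

The input graph is also the network. Nodes have distinct $O(\log n)$-bit identifiers and know $n$. In each synchronous round, they may send $O(\log n)$ bits over each incident edge. Random bits are private. ``With high probability'' means with probability at least $1-1/n$. Inside a cluster, $n$ still denotes the size of the whole network. We may assume that $n$ exceeds any fixed constant, since otherwise the graph can be collected in $O(1)$ rounds.

\section{Technical Overview}\label{sec:overview}

We first reduce MWVC to finding covers with a small additive error in cluster instances. We then describe the SDP routine and the oracle that it calls. The last subsection explains the additional oracle step needed for Theorem~\ref{thm:general}.

\subsection{Reducing to Small Diameter and Additive Error}

The reduction is an approximate version of the Nemhauser--Trotter theorem~\cite{nt}. A fractional vertex cover is a vector $x\in[0,1]^V$ with $x_i+x_j\ge1$ on all edges. By~\cite[Theorem 1.1 and Lemma 3.5]{ffk}, a $(1+\eps)$-approximate fractional cover with values in $\{0,\frac12,1\}$ can be computed in $\poly(\log n/\eps)$ rounds.

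\begin{lemma}\label{lem:reduction}
Let $\alpha\in[1,2]$ and $\eps\in(0,1)$. Suppose that in every cluster instance $H$, we can find a vertex cover of weight at most $\alpha\OPT(H)+\eps w(V(H))$ in $\poly(\log n/\eps)$ rounds. Then MWVC can be approximated within $\alpha+12\eps$ in $\poly(\log n/\eps)$ rounds.
\end{lemma}
\begin{proof}
Compute a half-integral cover $x$ as above, and let $S_0,S_{1/2},S_1$ be its level sets. Let $L\le\OPT$ be the fractional optimum and let $C^*$ be an optimal cover. Then $w(S_{1/2})\le2(1+\eps)L\le4\OPT$.

Change $x$ to $\frac12$ on $(S_1\setminus C^*)\cup(S_0\cap C^*)$. The result is feasible, because every neighbor of a node in $S_0\setminus C^*$ lies in $S_1\cap C^*$. Its weight is therefore at least $L$, which gives $w(S_1\setminus C^*)\le w(S_0\cap C^*)+2\eps L$. Hence
\[
w(S_1)+w(C^*\cap S_{1/2})\le(1+2\eps)\OPT.
\]
Apply Theorem~\ref{thm:cluster} to $G[S_{1/2}]$. Output $S_1$, the unclustered nodes of $S_{1/2}$, and the covers of the clusters. This is a vertex cover, and its weight is at most
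\[
w(S_1)+\alpha w(C^*\cap S_{1/2})+2\eps w(S_{1/2})\le\big(\alpha(1+2\eps)+8\eps\big)\OPT.\qedhere
\]
\end{proof}

\subsection{Basic Semidefinite Programming Algorithm}

Fix a cluster instance with node set $V$. Let $J$ be $V$ or $V\cup\{0\}$, where the root of the tree handles the extra index $0$. Let $\pi$ be a probability distribution on $J$ with $\pi_i\ge1/\poly(n)$. A symmetric $J\times J$ matrix $Q$ is \emph{light} if $\sum_j|Q_{ij}|\le8\pi_i$ for all $i$.

Fix $z^*\in\{\pm1\}^J$, which the nodes do not know. A \emph{$\gamma$-oracle} receives unit vectors $u=(u_i)_{i\in J}$, each held by its node. It either stops or returns a light matrix $Q$ with
\[
Q(z^*)\le0\qquad\text{and}\qquad Q(u)\ge\gamma.
\]
The matrix is given implicitly, as a distributed procedure that multiplies it with a vector.

\begin{lemma}\label{lem:sdp}
For $\gamma\in(0,1)$, there is an algorithm that makes any $\gamma$-oracle stop within $O(\gamma^{-2}\log n)$ calls, with probability at least $1-n^{-5}$. It uses $\poly(\log n/\gamma)$ broadcasts, sums, and multiplications with the returned matrices. The dimension of the vectors and the bit length of all numbers are $\poly(\log n/\gamma)$.
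\end{lemma}
\begin{proof}
Let $\theta=\gamma/1024$ and $\Pi=\diag(\pi)$. Iteration $s$ produces a light matrix $Q_s$ with $Q_s(z^*)\le0$. Put $A_s=\frac18\Pi^{-1/2}Q_s\Pi^{-1/2}$. Lightness gives $|Q_s(z)|\le8\sum_i\pi_iz_i^2$, so $\|A_s\|\le1$. In iteration $s$, define
\[
W_s=\exp\Big(-\frac\theta2\sum_{r<s}A_r\Big),\qquad v_i=\frac{W_se_i}{\sqrt{\pi_i\tr W_s^2}}.
\]
Then $\sum_i\pi_i\|v_i\|^2=1$ and $Q_s(v)=8\tr(A_sW_s^2)/\tr W_s^2$.

\emph{Sketching.} Each index draws its own column of a fresh random sign matrix $R$ with $d=O(\theta^{-2}\log(n/\theta))$ rows. We multiply $W_s$ with the $d$ columns of $R^{\mathsf T}$, so that index $i$ learns $RW_se_i$. Dividing by $\sqrt{\pi_i}$ and by a common factor gives vectors $\tilde v_i$ with $\sum_i\pi_i\|\tilde v_i\|^2=1$. Apply the Johnson--Lindenstrauss lemma for sign matrices~\cite{achlioptas}, with accuracy $\theta/8$, to all $v_i\pm v_j$. With probability at least $1-n^{-5}$, in all iterations and for all $i,j$,
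\[
|\ip{\tilde v_i}{\tilde v_j}-\ip{v_i}{v_j}|\le\frac\theta2\big(\|v_i\|^2+\|v_j\|^2\big).
\]
It follows that $|Q(\tilde v)-Q(v)|\le8\theta$ for all light $Q$ simultaneously.

We run $O(\theta^{-2}\log n)$ iterations, so the exponent of $W_s$ has norm at most $\rho$, for some $\rho=\Theta(\theta^{-1}\log n)$. In particular, $\|W_se_i\|\ge e^{-\rho}$. A Taylor polynomial of degree $O(\rho)$, evaluated with $\poly(\log n/\gamma)$-bit numbers, computes the products up to error $e^{-10\rho}$. The slack in the accuracy absorbs this error.

\emph{Choosing $Q_s$.} Let $\omega=\sum_i\pi_i\big|\|\tilde v_i\|^2-1\big|$. If $\omega>\gamma/32$, let $\chi_i$ be the sign of $\|\tilde v_i\|^2-1$, let $\bar\chi=\sum_i\pi_i\chi_i$, and take $Q_s=\diag(\pi_i(\chi_i-\bar\chi))$. This matrix is light, $Q_s(z^*)=0$, and $Q_s(\tilde v)=\omega$.

Otherwise, call the oracle on $u_i=\tilde v_i/\|\tilde v_i\|$. Unless it stops, let $Q_s$ be its answer. For $p,q\ge0$ we have $|pq-1|\le|p^2-1|+|q^2-1|$. Therefore $|Q_s(\tilde v)-Q_s(u)|\le16\omega\le\gamma/2$, and $Q_s(\tilde v)\ge\gamma/2$.

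\emph{Termination.} In both cases, $Q_s(v)\ge\gamma/32-8\theta=24\theta$, that is, $\tr(A_sW_s^2)\ge3\theta\tr W_s^2$. The Golden--Thompson inequality and $e^{-\theta A_s}\preceq(1+\theta^2)I-\theta A_s$ give
\[
\tr W_{s+1}^2\le(1-2\theta^2)\tr W_s^2.
\]
On the other hand, the quadratic form of $\sum_rA_r$ is nonpositive at the unit vector $\Pi^{1/2}z^*$, so $\tr W_{s+1}^2\ge1$. As $\tr W_1^2=|J|$, at most $\ln|J|/(2\theta^2)$ iterations end without a stop.
\end{proof}

\subsection{Basic Vertex Cover Oracle}

Scale the weights of the cluster instance so that $w(V)=1$. Let $J=V\cup\{0\}$, $\pi_0=\frac12$, and $\pi_i=w_i/2$. Set $z^*_0=1$, and set $z_i^*=1$ exactly for the nodes of a fixed optimal cover.

The oracle has parameters $0<\eps\le\tau\le1/100$ and a threshold $t\ge1$ such that a standard normal variable exceeds $t$ with probability at least $3\tau$. It also uses a guess $B\le1$ with $\OPT\le B\le\OPT+\eps$. We try $O(1/\eps)$ guesses, cut each run off at its time bound, and keep the lightest cover found.

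\begin{framed}
\noindent\textbf{Basic Vertex Cover Oracle.} Let $b_i=\ip{u_0}{u_i}$.
\begin{enumerate}
\item If $\sum_iw_i(1+b_i)/2>B+\eps$, return $Q(z)=\sum_iw_iz_0z_i+(1-2B)z_0^2$.
\item Call an edge $\{i,j\}$ \emph{bad} if $\ip{u_0-u_i}{u_0-u_j}>\eps$. Compute a packing $f$ of the bad edges and a cover $Z$ of them with $w(Z)\le8|f|$. If $w(Z)>\eps$, return $Q(z)=\sum_{\{i,j\}}f_{ij}(z_0-z_i)(z_0-z_j)$.
\item Let $V_+=Z\cup\{i:b_i>\tau\}$ and $V_0=\{i\notin Z:-\tau-\eps\le b_i\le\tau\}$. Repeat $\lceil10\ln n/\eps\rceil$ times:
\begin{itemize}
\item Broadcast a Gaussian $g$ and let $S(g)=\{i\in V_0:\ip g{u_i}\ge t\}$.
\item Remove an $8$-approximate vertex cover of $G[S(g)]$ from $S(g)$ to get an independent set $I$.
\item If $w(I)\ge3\tau w(V_0)-\eps$, stop and output $V_+\cup(V_0\setminus I)$.
\end{itemize}
\end{enumerate}
\end{framed}

The packing and the covers come from Lemma~\ref{lem:packing} with $K=M=1$, capacities $w$, and arbitrarily oriented edges. Let $\vc(g)$ be the minimum weight of a vertex cover of $G[S(g)]$.

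\begin{lemma}\label{lem:oracle}
The oracle has the following properties.
\begin{enumerate}
\item[(a)] Steps 1 and 2 return valid answers of an $(\eps^2/8)$-oracle.
\item[(b)] In Step 3, every edge $\{i,j\}$ of $G[V_0]$ satisfies $\|u_i+u_j\|^2\le4\tau+2\eps$.
\item[(c)] Every output is a vertex cover. If the guess $B$ is correct, its weight is at most $\frac2{1+\tau}\OPT+6\eps$.
\item[(d)] If $\E[\vc(g)]\le\eps/16$, then Step 3 stops with probability at least $1-n^{-5}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) In both matrices, the absolute sum of row $0$ is at most $3/2$ and that of row $i$ is at most $w_i$. Hence they are light. A multiplication takes one broadcast, one sum, and one exchange between neighbors. In Step 1, $Q(z^*)=2(\OPT-B)\le0$ and $Q(u)>2\eps$. In Step 2, $Q(z^*)=0$ because every edge is covered, and $Q(u)\ge\eps|f|\ge\eps^2/8$.

(b) An edge with no endpoint in $Z$ is not bad. Expanding this condition gives
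\begin{equation}\label{eq:edge}
0\le\|u_i+u_j\|^2\le2(b_i+b_j+\eps).
\end{equation}

(c) If $i\notin V_+\cup V_0$, then $b_i<-\tau-\eps$, and by~\eqref{eq:edge} all neighbors of $i$ lie in $V_+$. So the output is a cover. The nonnegative quantity $(1+b_i)/(1+\tau)$ is at least $1$ on $V_+\setminus Z$, and it is at least $(1-2\tau)/(1+\tau)\ge1-3\tau$ on $V_0$. The output thus has weight at most
\[
w(V_+\setminus Z)+(1-3\tau)w(V_0)+2\eps\le\frac{2(B+\eps)}{1+\tau}+2\eps\le\frac{2\OPT}{1+\tau}+6\eps.
\]

(d) We have $\E[w(I)]\ge3\tau w(V_0)-8\E[\vc(g)]\ge3\tau w(V_0)-\eps/2$. Since $0\le w(I)\le1$, each repetition stops with probability at least $\eps/2$.
\end{proof}

If the oracle stops in all clusters, Lemmas~\ref{lem:reduction} and~\ref{lem:oracle}(c) give the overall approximation ratio
\begin{equation}\label{eq:ratio}
\frac2{1+\tau}+72\eps.
\end{equation}

\subsection{Getting Rid of Stretched Walks}

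We want $\tau$ to be as large as possible. Up to $\tau\approx\ln\ln a/\ln a$, a union bound shows that Step 3 succeeds. For larger $\tau$ it may fail, and we then look for a violated triangle inequality. In this informal discussion, we ignore factors of $\log\log n$.

Give the two copies of node $i$ in the bipartite double cover of $G[V_0]$ the vectors $u_i$ and $-u_i$. All edges then have squared length at most $\delta=O(\tau)$. If Step 3 fails, a typical Gaussian $g$ \emph{stretches} a large matching, meaning that $\ip g\cdot$ increases by $\Omega(1)$ along each matching edge. We show that $g$ then also has a packing of size $e^{-O(K^2)}$ of $K$-walks in which \emph{every} arc is stretched, provided that $K^2\ll1/\delta$. The endpoints of such a walk have squared distance $\Omega(K^2/\log n)$. This violates the triangle inequality as soon as $K^2/\log n\gg K\delta$.

A packing that small is of no use in Lemma~\ref{lem:sdp}, so we combine the walks of $e^{O(K^2)}$ different Gaussians. We cannot afford to process them one after another. However, a fixed edge is stretched only with probability $e^{-\Omega(1/\delta)}$, and its endpoints can determine locally which Gaussians stretch it. For $K^2\ll1/\delta$, each edge therefore takes part in only $O(\log n)$ of the computations, and all of them can run at once. The two conditions $\delta\log n\ll K\ll\delta^{-1/2}$ are compatible up to $\delta\approx\log^{-2/3}n$.

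\section{Technical Details: Bounded Arboricity and Maximum Cut}\label{sec:arb}

\begin{proof}[Proof of Theorem~\ref{thm:arboricity}]
For an integer $m\ge100$, let $\tau=1/m$ and $\eps=\tau^2$. Choose $t$ so that the standard normal tail at $t$ equals $3\tau$. As $m\to\infty$, we have $t^2=(2-o(1))\ln m$. By Lemma~\ref{lem:oracle}(b), an edge $\{i,j\}$ of $G[V_0]$ lies inside $S(g)$ with probability at most
\[
\Pr[\ip g{u_i+u_j}\ge2t]\le p_m:=\exp\Big(-\frac{2t^2}{4\tau+2\tau^2}\Big)=e^{-(1-o(1))m\ln m}.
\]
For the analysis, orient the edges so that all out-degrees are at most $a$. The tails of the edges of $G[S(g)]$ cover these edges, so $\E[\vc(g)]\le a\,p_m$.

Use the smallest $m\ge100$ with $a\,p_m\le1/(16m^2)$. Then $m=(1+o(1))\ln a/\ln\ln a$, and in particular $m=O(\log n)$. By Lemma~\ref{lem:oracle}, each call behaves as an $(\eps^2/8)$-oracle, except with probability $n^{-5}$. By Lemma~\ref{lem:sdp} and a union bound over calls and clusters, with high probability all clusters stop within $\poly\log n$ rounds. The ratio~\eqref{eq:ratio} is $2-2/m+O(1/m^2)$.
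\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:maxcut}]
Apply Theorem~\ref{thm:cluster} with the edge weights. This discards weight at most $\eps w(E)\le2\eps\OPT$. In a cluster, ignore isolated nodes, scale the edge weights to sum to $1$, and let $\pi_i$ be half the weighted degree of $i$. Let $z^*$ encode an optimal cut, and guess $B\in[0,1]$ with $\OPT-\eps\le B\le\OPT$. The form
\[
Q(z)=\sum_{\{i,j\}\in E}w_{ij}z_iz_j+(2B-1)\sum_i\pi_iz_i^2
\]
is light and satisfies $Q(z^*)=2(B-\OPT)\le0$. The oracle returns $Q$ if $Q(u)\ge\eps$ and stops otherwise. Lemma~\ref{lem:sdp} thus yields unit vectors with
\[
\sum_{\{i,j\}\in E}w_{ij}\frac{1-\ip{u_i}{u_j}}2\ge\OPT-2\eps.
\]
For a Gaussian $g$, the signs of $\ip g{u_i}$ define a cut whose expected weight is at least $\alpha_{\mathrm{GW}}$ times the left-hand side~\cite{gw}. With probability $1-n^{-5}$, the best of $O(\log n/\eps)$ such cuts has weight at least $\alpha_{\mathrm{GW}}\OPT-3\eps$. Since $\OPT\ge1/2$, rescaling $\eps$ proves the theorem.
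\end{proof}

\section{Technical Details: Vertex Cover in General Graphs}\label{sec:general}

\subsection{From Stretched Edges to Stretched Walks}

Consider a graph on a node set $X$ with capacities $\nu$, where $\nu(X)\le1$. Each node $x$ has a vector $u_x$, and $\|u_x-u_y\|^2\le\delta$ on all edges. Regard each edge as two opposite arcs, and define
\[
E_\theta(g)=\{\text{arcs }(x,y):\ip g{u_y-u_x}\ge\theta\}.
\]
Fix $\sigma>0$ and an integer $K\ge1$. Let $c(g)$ be the minimum capacity of a set that meets all arcs of $E_\sigma(g)$. Let $h(g)$ be the minimum capacity of a set that meets all $K$-walks of $E_{\sigma/4}(g)$.

\begin{lemma}[Chaining]\label{lem:chain}
Let $\mu\in(0,1]$ and $\eta=(\mu/2)^{128K^2}$, and assume that $e^{-\sigma^2/(8\delta)}\le\eta/4$. If $\E[c(g)]\ge\mu$, then $\E[h(g)]>\eta^3$.
\end{lemma}
\begin{proof}
Suppose that $\E[h(g)]\le\eta^3$, and let $Z(g)$ be a hitting set that attains $h(g)$. We define a potential that measures how unlikely it is for a node to start a $j$-walk that avoids $Z$. We then show that it grows too slowly in $j$. All choices depend only on the relevant finite arc sets and are thus measurable.

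\emph{A random stretched arc.} By Lemma~\ref{lem:duality}, the arcs of $E_\sigma(g)$ have a packing $m_g$ with $|m_g|\ge c(g)/2$. Note that $(x,y)\in E_\sigma(g)$ if and only if $(y,x)\in E_\sigma(-g)$. We may therefore replace $m_g(x,y)$ by $\frac12(m_g(x,y)+m_{-g}(y,x))$, which preserves feasibility and $\E|m_g|$.

Let $\cD$ be the distribution on triples $(g,x,y)$ that has density $m_g(x,y)/\E|m_g|$ with respect to the Gaussian measure. It has two properties.
\begin{itemize}
\item[(i)] The nodes $x$ and $y$ have the same marginal distribution.
\item[(ii)] The laws of $(x,g)$ and of $(y,g)$ are at most $2/\mu$ times the product of $\nu$ and the Gaussian measure.
\end{itemize}
The first follows from the symmetrization, and the second from the capacity constraints and $\E|m_g|\ge\mu/2$.

\emph{The potential.} Given $g$, let $g'=(g+\xi)/\sqrt2$ for an independent Gaussian $\xi$. For $0\le j\le K$, define
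\begin{align*}
p_j(x,g)&=\Pr_\xi\big[\text{some $j$-walk of $E_{\sigma/4}(g')$ starts at $x$ and avoids $Z(g')$}\big],\\
\varphi_j(x,g)&=\sqrt{\ln\frac2{p_j(x,g)+\eta}}.
\end{align*}
Put $\Lambda=\sqrt{\ln(2/\eta)}$. Then $0\le\varphi_j\le\Lambda$, and $\varphi_K=\Lambda$ everywhere because $p_K=0$.

Let $\bar\varphi_j(x)$ be the Gaussian mean of $\varphi_j(x,\cdot)$. By (i), we can define
\[
a_j:=\E_\cD[\bar\varphi_j(x)]=\E_\cD[\bar\varphi_j(y)].
\]
The function $(p_j(x,g)+\eta)/2$ has the form $\E_\xi[F(g+\xi)]$ with $\eta/2\le F\le(1+\eta)/2$. By Lemma~\ref{lem:gauss}(c), $\varphi_j(x,\cdot)$ is therefore $1$-Lipschitz. Let $\kappa=\sqrt{2\ln(2/\mu)}>1$. Property (ii) and Lemma~\ref{lem:gauss}(a,b) give
\begin{equation}\label{eq:conc}
\big|\E_\cD[\varphi_j(x,g)]-a_j\big|\le\kappa,\qquad\big|\E_\cD[\varphi_j(y,g)]-a_j\big|\le\kappa.
\end{equation}

\emph{Adding one arc.} Let $\beta(x,g)=\Pr_\xi[x\in Z(g')]$. If $g$ is a Gaussian, then so is $g'$. Hence (ii) gives $\E_\cD[\beta(x,g)]\le2\eta^3/\mu$. Call a triple \emph{good} if $\beta(x,g)\le\eta/4$. By Markov's inequality, a triple fails to be good with probability at most $8\eta^2/\mu\le\eta$.

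Fix a good triple. As $(x,y)\in E_\sigma(g)$, we have $(x,y)\in E_{\sigma/4}(g')$ unless $\ip\xi{u_y-u_x}<-\sigma/2$. The latter event has probability at most $e^{-\sigma^2/(8\delta)}\le\eta/4$. If it does not occur and $x\notin Z(g')$, we can prepend $(x,y)$ to any $j$-walk from $y$. Thus $p_{j+1}(x,g)\ge p_j(y,g)-\eta/2$, and so
\[
p_{j+1}(x,g)+\eta\ge\tfrac12\big(p_j(y,g)+\eta\big).
\]
This implies $\varphi_{j+1}(x,g)\le\varphi_j(y,g)+1$. A good triple also has $p_0(x,g)+\eta\ge1$ and hence $\varphi_0(x,g)\le1$.

The other triples contribute at most $\eta\Lambda\le1$ to each expectation. With~\eqref{eq:conc}, we obtain $a_0\le2+\kappa$ and $a_{j+1}\le a_j+2+2\kappa$. Therefore
\[
\Lambda=a_K\le(K+1)(2+2\kappa)\le8K\kappa.
\]
Squaring gives $\ln(2/\eta)\le128K^2\ln(2/\mu)=\ln(1/\eta)$, a contradiction.
\end{proof}

\subsection{Packing Walks for Many Directions}

We now fix the parameters. Let $N=\ln n$ and $\ell=\ln N$, and set
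\begin{gather*}
\delta=10^{-3}(\ell/N)^{2/3},\qquad\tau=\delta/6,\qquad\eps=128/N,\qquad\mu=2/N,\\
t=\sqrt\ell,\qquad\sigma=2t,\qquad K=\Big\lfloor\frac1{56\sqrt\delta}\Big\rfloor,\qquad M=\big\lceil e^{384K^2\ell}\big\rceil,\qquad k=\lceil20N\rceil.
\end{gather*}
For large $n$, we have $\eps\le\tau$, and the normal tail at $t$ is at least $e^{-t^2/2}/(6t)=1/(6\sqrt{N\ell})\ge3\tau$. So the parameters are admissible for the basic oracle. Moreover,
\begin{equation}\label{eq:param}
\frac1{112\sqrt\delta}\le K\le N^{1/3},\qquad M\le2e^{\ell/(8\delta)}\le n.
\end{equation}
In Lemma~\ref{lem:chain}, we get $\eta=e^{-128K^2\ell}$ and hence $\eta^3\ge1/M$. The assumption of that lemma holds because $\sigma^2/(8\delta)=\ell/(2\delta)\ge1568K^2\ell$.

Suppose that the oracle reaches Step 3. Let $X=V_0\times\{+,-\}$ be the double cover of $G[V_0]$, in which an edge $\{i,j\}$ joins $(i,+)$ to $(j,-)$ and $(i,-)$ to $(j,+)$. Set $\nu(i,\pm)=w_i/2$ and $u_{(i,\pm)}=\pm u_i$. By Lemma~\ref{lem:oracle}(b), all edges have squared length at most $\delta$.

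An edge $\{i,j\}$ of $G[S(g)]$ gives the arc $((i,-),(j,+))\in E_\sigma(g)$. Projecting a set that meets these arcs to $V_0$ shows that $\vc(g)\le2c(g)$. If $\E[c(g)]\le2\mu$, then $\E[\vc(g)]\le4\mu=\eps/16$, and Lemma~\ref{lem:oracle}(d) applies. For the remaining case, we add a fourth step. It uses the notation $z_{(i,\pm)}=\pm z_i$.

\begin{framed}
\noindent\textbf{Step 4 of the Oracle.} Make up to $\lceil5N^4\rceil$ independent attempts:
\begin{enumerate}
\item Broadcast a seed for $k$-wise independent Gaussians $g_1,\dots,g_M$ (Appendix~\ref{sec:seed}). The endpoints of each arc determine which of the sets $E_r:=E_{\sigma/4}(g_r)$ contain it.
\item If some arc lies in more than $2(k+2)$ of the sets, abandon the attempt.
\item Compute a packing $f$ of the $K$-walks of $E_1,\dots,E_M$ by Lemma~\ref{lem:packing}.
\item If $|f|\ge N^{-3}$, return
\[
Q(z)=\sum_{P=(x_0,\dots,x_K)}f_P\Big((z_{x_0}-z_{x_K})^2-\sum_{j=1}^K(z_{x_{j-1}}-z_{x_j})^2\Big).
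\]
\end{enumerate}
\end{framed}

Item 1 requires only that neighbors exchange their vectors. Because of item 2 and Lemma~\ref{lem:packing}, the whole step takes $\poly\log n$ rounds.

\begin{lemma}\label{lem:valid}
With probability at least $1-n^{-5}$, any matrix returned by Step 4 is a valid answer of an $N^{-4}$-oracle. Multiplying it with a vector of $\poly\log n$-bit numbers takes $\poly\log n$ rounds.
\end{lemma}
\begin{proof}
For a sign vector, each square is $0$ or $4$. If the ends of a walk have different signs, then so do the ends of one of its arcs. Hence $Q(z^*)\le0$.

Each occurrence of a copy of $i$ in a walk belongs to two squares, and in each it contributes at most $2f_P$ to the absolute sum of row $i$. The two copies have total load at most $w_i$. So the row sum is at most $4w_i=8\pi_i$, and $Q$ is light. To multiply with $Q$, we need the total weight of the walks on each arc, as well as products with the endpoint matrix of $f$ and its transpose. Lemma~\ref{lem:packing} provides these.

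In one attempt, except with probability $4n^2M\cdot n^{-15}\le4n^{-12}$, we have
\[
\ip{g_r}{u_y-u_x}\le\sqrt{30N}\,\|u_y-u_x\|\qquad\text{for all $r$ and all $x,y\in X$}.
\]
Assume that this holds in all attempts. Along a $K$-walk of $E_r$, the projection on $g_r$ grows by at least $K\sigma/4$. Therefore
\[
\|u_{x_K}-u_{x_0}\|^2\ge\frac{K^2\ell}{120N}\ge2K\delta.
\]
The last step uses~\eqref{eq:param} and $\delta^{3/2}=10^{-4.5}\ell/N\le\ell/(26880N)$. The squared lengths of the arcs of the walk sum to at most $K\delta$. Thus $Q(u)\ge|f|K\delta\ge N^{-4}$.
\end{proof}

It remains to show that Step 4 finds a large packing. Lemma~\ref{lem:chain} alone does not give this, since the walks of different directions might all pass through the same few nodes.

\begin{lemma}\label{lem:many}
If $\E[c(g)]>2\mu$, then Step 4 returns a matrix with probability at least $1-n^{-5}$.
\end{lemma}
\begin{proof}
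Let $U\subseteq X$ with $\nu(U)\le\mu$. Deleting $U$ lowers $c(g)$ by at most $\mu$, so Lemma~\ref{lem:chain} applies to the remaining graph. By Lemma~\ref{lem:duality}, a maximum packing of the $K$-walks of $E_{\sigma/4}(g)$ that avoid $U$ has expected size at least $1/(M(K+1))$.

\emph{Independent directions.} Consider the following process for fully independent Gaussians $g_1,\dots,g_M$. It is used only in the analysis. Let $U_r$ be the set of nodes $x$ whose total load in $f_1,\dots,f_{r-1}$ is at least $\nu(x)$. If $\nu(U_r)\le\mu$, let $f_r$ be a maximum packing, with capacities $\nu$, of the $K$-walks of $E_{\sigma/4}(g_r)$ that avoid $U_r$. Otherwise, let $f_r=0$. The total load of a node $x$ never exceeds $2\nu(x)$.

Let $T=\sum_r|f_r|$ and $q=\Pr[\nu(U_{M+1})>\mu]$. The loads sum to $(K+1)T$, so $\E[T]\ge q\mu/(K+1)$. Also, $\nu(U_r)\le\mu$ holds with probability at least $1-q$, and $g_r$ is independent of $U_r$. Hence $\E[T]\ge(1-q)/(K+1)$. Together,
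\[
\E[T]\ge\frac\mu{2(K+1)}.
\]

\emph{Limited independence.} Define $F_r(g)=\E[f_r\mid g_r=g]$. This is a packing of $K$-walks of $E_{\sigma/4}(g)$ that depends on $g$ alone. Now let $g_1,\dots,g_M$ be the $k$-wise independent Gaussians of one attempt, and let $F=\sum_rF_r(g_r)$. By linearity of expectation, $\E|F|=\E[T]$, and the expected load of $x$ is at most $2\nu(x)$.

Divided by $\nu(x)$, this load is a sum of $k$-wise independent variables in $[0,1]$ with total mean at most $2$. The same is true for the number of sets $E_r$ that contain a given arc: by~\eqref{eq:param}, its mean is at most
\[
Me^{-\sigma^2/(32\delta)}=Me^{-\ell/(8\delta)}\le2.
\]
Let $\mathcal G$ be the event that all these $O(n^2)$ sums are at most $2(k+2)$. By Lemma~\ref{lem:kwise}, $\mathcal G$ fails with probability $O(n^22^{-k})=O(n^{-11})$. Since always $|F|\le M\le n$, we get $\E[|F|\cdot\mathbf 1_{\mathcal G}]\ge\mu/(4(K+1))$.

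On $\mathcal G$, the attempt is not abandoned, and $F/(2(k+2))$ is a packing, whose size is at most $1$. Put $\lambda=\mu/(16(K+1)(k+2))$. It follows that with probability at least $\lambda$, the event $\mathcal G$ holds and this packing has size at least $\lambda$. In that case, every hitting set has capacity at least $\lambda$. Lemma~\ref{lem:packing} then gives
\[
|f|\ge\frac\lambda{4(K+1)}=\Omega(N^{-8/3})\ge N^{-3}.
\]
Each attempt thus succeeds with probability at least $\lambda\ge N^{-3}$, and all attempts fail with probability at most $e^{-5N}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Consider a call of the oracle with the correct guess $B$. Answers of Steps 1 and 2 are valid by Lemma~\ref{lem:oracle}(a). Suppose that the call reaches Step 3. Except with probability $O(n^{-5})$, the following holds. If $\E[c(g)]\le2\mu$, then Step 3 stops. Otherwise, either Step 3 stops or, by Lemmas~\ref{lem:valid} and~\ref{lem:many}, Step 4 returns a valid answer.

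We therefore have an $N^{-4}$-oracle, and both its calls and the products with its matrices take $\poly\log n$ rounds. By Lemma~\ref{lem:sdp} and a union bound over calls and clusters, with high probability all clusters stop within $\poly\log n$ rounds. By~\eqref{eq:ratio}, the approximation ratio is
\[
\frac2{1+\tau}+O\Big(\frac1N\Big)=2-\Omega\big((\ell/N)^{2/3}\big).\qedhere
\]
\end{proof}

\section{Vertex Cover Lower Bound}\label{sec:lower}

We use the following theorem of Austrin, Khot, and Safra~\cite{aks}. Under the unique games conjecture, approximating minimum vertex cover on graphs of maximum degree $\Delta$ within $2-(2+o_\Delta(1))\ln\ln\Delta/\ln\Delta$ is NP-hard, where randomized polynomial-time reductions are allowed.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose that an algorithm with the stated ratio takes $T=n^{o(1)}$ rounds. Give the nodes the identifiers $1,\dots,n$ and fix all their random bits. Every message of a node, and also its output, is then a function of its list of neighbors and of the messages it has received. These amount to $O(\Delta(T+1)\log n)$ bits. Storing all these functions as tables gives a circuit of size $\poly(n)\cdot2^{O(\Delta(T+1)\log n)}=2^{n^{o(1)}}$ that simulates the algorithm on every input graph.

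We remove the randomness as in~\cite{adleman}. There are at most $2^{n^2}$ input graphs. For each of them, $n^2$ independent choices of the random bits all fail with probability at most $3^{-n^2}$. Hence some fixed list of $n^2$ choices contains a successful one for every graph. Run the corresponding circuits and select the smallest output that is a vertex cover. This gives a circuit of size $2^{n^{o(1)}}$ that always attains the stated ratio.

For sufficiently large $\Delta$, this ratio is below the hardness threshold of~\cite{aks}. Compose the circuit with the reduction, and fix the randomness of the reduction in the same way, using a majority vote. We obtain circuits of size $2^{n^{o(1)}}$ for 3SAT.
\end{proof}

\appendix
\section{Basic Tools}\label{sec:tools}

\subsection{Concentration Bounds}

\begin{lemma}\label{lem:kwise}
Let $Y$ be a sum of $k$-wise independent variables $Y_r\in[0,1]$ with $\E[Y]\le2$. Then $\Pr[Y\ge2(k+2)]\le2^{-k}$.
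\end{lemma}
\begin{proof}
Let $P$ be a product of fewer than $k$ of the variables, with repetitions allowed. If $Y_r$ occurs in $P$, then $\E[PY_r]\le\E[P]$. Otherwise, $\E[PY_r]=\E[P]\E[Y_r]$. Hence $\E[PY]\le(k+2)\E[P]$. Induction gives $\E[Y^k]\le(k+2)^k$, and Markov's inequality finishes the proof.
\end{proof}

\begin{lemma}\label{lem:gauss}
Let $\xi$ be a Gaussian.
\begin{enumerate}
\item[(a)] If $\varphi$ is $1$-Lipschitz, then $\E[e^{s(\varphi(\xi)-\E\varphi(\xi))}]\le e^{s^2/2}$ for all real $s$.
\item[(b)] Suppose that $\int e^{sY}dP\le e^{s^2/2}$ for all real $s$. If $P'$ is a probability measure with $P'\le\rho P$, then $|\E_{P'}[Y]|\le\sqrt{2\ln\rho}$.
\item[(c)] Let $F$ be measurable with values in a closed subinterval of $(0,1)$, and let $q(g)=\E[F(g+\xi)]$. Then $\sqrt{\ln(1/q)}$ is $1$-Lipschitz.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is the Gaussian concentration inequality~\cite[Theorem 5.5]{blm}. For (b), Jensen's inequality gives $s\E_{P'}[Y]\le\ln\rho+s^2/2$, and we optimize over $s$.

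For (c), the function $q$ is smooth and $\nabla q(g)=\E[\xi F(g+\xi)]$. For a unit vector $v$, the quantity $\ip v{\nabla\ln q(g)}$ is thus the mean of $\ip v\xi$ under the density $F(g+\xi)/q(g)\le1/q(g)$. By (b), $\|\nabla\ln q\|\le\sqrt{2\ln(1/q)}$. So the gradient of $\sqrt{\ln(1/q)}$ has norm at most $1/\sqrt2$.
\end{proof}

\subsection{Shared Gaussians}\label{sec:seed}

A Gaussian in dimension $d$ is the image of $d$ uniform numbers in $[0,1]$ under the inverse normal distribution function. Except with probability $n^{-20}$, the first $O(\log(nd))$ bits of each number determine the Gaussian up to distance $n^{-20}$. Let $b\ge\log_2n$ be the total number of these bits.

To generate $M\le n$ Gaussians, the root broadcasts a uniformly random polynomial of degree less than $k$ over $\mathbb F_{2^b}$, which takes $kb$ bits. Its values at $M$ fixed points are $k$-wise independent uniform $b$-bit strings. In the analysis, we extend these strings by independent bits and obtain exact, $k$-wise independent Gaussians.

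Our algorithms use a Gaussian $g$ only in comparisons $\ip gv\ge\theta$, where either $\|v\|=1$, or $\|v\|\le2$ and $\theta\ge1/2$. In both cases, the density of $\ip gv$ near $\theta$ is $O(1)$. Truncation therefore changes a given comparison with probability $O(n^{-20})$. Taking $O(\log(nd/\eps))$ bits per number, a union bound shows that no comparison changes, except with probability $n^{-5}$. We may thus treat all Gaussians as exact.

\subsection{Packing Walks}

The next lemma combines a primal-dual doubling scheme in the spirit of~\cite{kvy} with the path counting of~\cite{lpp,ffk}. The \emph{endpoint matrix} of a packing has as its $(x,y)$-entry the total weight of the walks from $x$ to $y$.

\begin{lemma}\label{lem:packing}
Let $E_1,\dots,E_M$, with $M\le n$, be arc sets in the network or in its double cover, and let the capacities lie between $1/\poly(n)$ and $1$. Suppose that each arc is in at most $C$ of the sets and that its endpoints know which ones. In $C\cdot\poly(K,\log n)$ rounds, one can compute an implicit packing $f$ of the $K$-walks and a hitting set $Z$ with
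\[
\nu(Z)\le4(K+1)|f|.
\]
The endpoints of each arc learn the total weight of the walks that use it. The endpoint matrix and its transpose can be multiplied with a vector of $b$-bit numbers in $C\cdot\poly(K,b,\log n)$ rounds.
\end{lemma}
\begin{proof}
Let $f_0=n^{-O(K)}$ be a power of two such that giving weight $f_0$ to every $K$-walk is feasible. Start with $f=0$. A node $x$ is \emph{live} while its load is at most $\nu(x)/4$, and a walk is live if all its nodes are. In phase $j=0,1,\dots$, add $2^jf_0$ to the weight of every walk that is live at the start of the phase.

A walk that gains weight in a phase $j\ge1$ gained half as much in the previous phase. So the load of a live node at most triples, and $f$ remains a packing. By feasibility, no live walk exists once $2^jf_0>1$, which happens after $O(K\log n)$ phases. The set $Z$ of nodes that are not live is then a hitting set. The loads sum to $(K+1)|f|$, which gives the bound on $\nu(Z)$.

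To implement phase $j$, let $A_{j,r}$ be the adjacency matrix of $E_r$ restricted to the live nodes. For all $r$ and all $s\le K$, compute $A_{j,r}^s\mathbf 1$ and $(A_{j,r}^{\mathsf T})^s\mathbf 1$ by repeated summation over neighbors. These vectors count the live walks of length $s$ that start or end at each node. Their products count the live $K$-walks that have a given node or arc at a given position. All counts have $O(K\log n)$ bits, and an arc carries counts only for the at most $C$ indices $r$ to which it belongs.

Finally, the endpoint matrix equals $\sum_j2^jf_0\sum_rA_{j,r}^K$. The same procedure therefore multiplies it, or its transpose, with any given vector.
\end{proof}

\end{document}
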